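\documentclass{aip-cp}
\usepackage{amsmath}

\begin{document}

\title{On the Threshold Condition for Binding $XYZ$ Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valcarce and Vijande found numerically that a $Q\bar Qn\bar n$ state may bind when its two
meson--meson thresholds are close, and concluded that vicinity is necessary but not sufficient.
We study this mechanism analytically in the full four-body problem of the color-additive quark
model. For linear confinement, arbitrary short-range spin--isospin forces, and a gap $\Delta$
tuned by the constants of the potential, we prove that vicinity is necessary \emph{and}
sufficient: every channel with normally ordered thresholds binds exactly when $\Delta<\Delta_0$,
with $0<\Delta_0<\infty$. The number of bound states diverges as $\Delta^{-1/2}$, with an
explicit coefficient. For screened confinement we give a sharp criterion for infinitely many
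states. In the heavy-quark limit we obtain a binding window that holds however the gap is tuned.
Finally, we extend the long-range mechanism to five quarks.
\end{abstract}

\section{INTRODUCTION}

The $X(3872)$~\cite{Cho03} was the first of several dozen hidden-heavy hadrons that do not fit
the simple quark model, many of them close to a two-hadron threshold. They have been described as
molecules, diquark states, hybrids and hadroquarkonia~\cite{Bra20}. More recently they have been
identified with levels of Born--Oppenheimer potentials that connect an adjoint meson to a heavy
meson pair, with the adjoint-meson energies fitted to data~\cite{Bra24,Ber24,Ala26}.

Within the constituent quark model, Valcarce and Vijande~\cite{Vij14,Val16} traced these states
to the coupling of the thresholds $(Q\bar Q)(n\bar n)$ and $(Q\bar n)(n\bar Q)$, where $Q$ is a
heavy quark and $n$ a light one. They reduced the gap by making the interaction flavor dependent
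and solved the $b\bar bn\bar n$ problem with hyperspherical harmonics. The isoscalar $1^{++}$
state became bound for gaps below about 50 MeV, and its isovector partner did not. They concluded
that binding needs close thresholds, that it also needs an attractive upper channel, and that the
mechanism yields few states.

Later work on the same class of Hamiltonians includes Hall--Post bounds, which limit the depth of
binding~\cite{Ric20}, numerical studies of the color-Coulomb problem~\cite{Cza18,Ass23}, and a
no-binding theorem for products of color singlets at weak coupling~\cite{Ass25}; see
Ref.~\cite{Ric26} for a review. We know of no proof that a small gap is necessary, or that it
can be sufficient.

In this work we prove both statements and determine when the number of states is finite. The main
observation is that the flavor dependence which closes the gap is also the transition potential
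out of the open-flavor channel. It acts as a monopole, whereas the well-known color van der Waals
force~\cite{Gav79,Fei79,Gre81} comes from dipoles. We use the standard localization and
variational methods of many-body spectral theory~\cite{Cyc87,Ree78}, with no truncation of the
color or orbital space.

\section{FORMALISM}

We label $Q,n,\bar Q,\bar n$ by $1,2,3,4$, with masses $M,m,M,m$, and put $\mu=Mm/(M+m)$. In the
rest frame,
\begin{equation}
H=T+W({\bf r}_{24})+\sum_{i<j}g_{ij}v_{ij},\qquad
v_{ij}=\sigma r_{ij}-\frac{\kappa_{ij}}{r_{ij}}+U_{ij}+z_{ij}({\bf r}_{ij}),
\label{H}
\end{equation}
where $T$ is the nonrelativistic kinetic energy and $g_{ij}=-\frac{3}{16}\lambda_i\cdot\lambda_j$.
The numbers $\kappa_{ij}$ and $U_{ij}$ depend only on whether the pair is heavy--heavy,
light--light or heavy--light. The terms $z_{ij}$ and the color-blind $W$ are Hermitian
spin--isospin matrices that respect the usual symmetries and are bounded by
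$c\,r^{-1}(1+r)^{-2}$. They may contain regularized hyperfine and tensor forces and Goldstone-boson
exchange. Screened confinement, as in the model~\cite{Vij05} used in Ref.~\cite{Val16}, is the case
$\sigma=0$ with an exponential included in $z_{ij}$. Throughout, $c$ denotes positive constants
that may change from line to line.

There are two meson--meson arrangements, $A=(13)(24)$ and $B=(14)(23)$, and the diquark pairing
$D=(12)(34)$. Write $V_A=v_{13}+v_{24}$ and $\ell_A=r_{13}+r_{24}$, and similarly for $B$ and $D$.
On color singlets the two pairs of a pairing have the same color factor, and $g_A+g_B+g_D=1$. Let
$X$ be $A$ or $B$, and let $\bar X$ be the other one. In the basis of the singlet--singlet state
$|X\rangle$ and the octet--octet state $|X_8\rangle$,
\begin{equation}
H=\begin{pmatrix}T+W+V_X & F_X/\sqrt8\\
F_X/\sqrt8 & T+W-\frac18V_X+\frac78V_{\bar X}+\frac14V_D\end{pmatrix},
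\qquad F_X=V_{\bar X}-V_D .
\label{mat}
\end{equation}
The projector on $|X_8\rangle$ is $P_X=\frac89(1-g_X)$. Since $|\langle A|B\rangle|=\frac13$, we
have $P_A+P_B\ge\frac23$. The eigenvalues of $g_D$ are $\frac12$ and $-\frac14$.

The flavor dependence at large distance is measured by
\begin{equation}
\delta=U_{QQ}+U_{nn}-2U_{Qn},\qquad \beta=\kappa_{QQ}+\kappa_{nn}-2\kappa_{Qn}.
\end{equation}
The constants contribute $2U_{Qn}+\delta g_A$ to $H$, so we may take $U_{Qn}=0$.

Let $\xi_X$ collect the two internal vectors of the mesons, and let ${\bf R}_X$ join their centers
of mass. Then $T=T_X+t_X$, where $t_X$ is the relative kinetic energy, with reduced mass $2\mu$
for $A$ and $(M+m)/2$ for $B$. The internal Hamiltonians are $k_A=T_A+V_A+W$ and $k_B=T_B+V_B$.

We fix a channel $\mathcal S$ by the values of $I,I_z,J,J_z,P,C$ and, when they are conserved, of
$L$ and the spins. The threshold $E_X$ is the lowest eigenvalue of $k_X$ that occurs in
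$\mathcal S$, and $\Pi_X$ is its projector. It is isolated and its eigenfunctions decay
exponentially. (For $\sigma=0$ we assume that the mesons are bound.) The space $\Pi_X\mathcal S$
consists of finitely many partial waves, and we call their number $\nu$ for $X=B$. A bound state
is an eigenvalue below $E_{\rm th}=\min(E_A,E_B)$. The gap is
\begin{equation}
\Delta=E_B-E_A=\Delta_*-\delta ,
\end{equation}
where $\Delta_*$ is its value at $\delta=0$. Varying $\delta$ moves the gap and leaves all meson
wave functions unchanged. The normal ordering is $\Delta_*>0$. It holds for ground-state mesons
in a flavor- and spin-independent potential whenever $M\ne m$~\cite{Ber80}.

We first need a quantitative form of the positivity of linear confinement on
singlets~\cite{Gre81}.

\medskip\noindent\textbf{Lemma 1.} \emph{The color matrix
$\mathcal L=g_A\ell_A+g_B\ell_B+g_D\ell_D$ satisfies $\mathcal L\ge\frac12\min(\ell_A,\ell_B)$.}

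\smallskip\noindent\emph{Proof.} By the triangle inequality, $x_A=\ell_B+\ell_D-\ell_A$ and its
permutations $x_B,x_D$ are nonnegative. Also $\ell_A=(x_B+x_D)/2$ and $\ell_B=(x_A+x_D)/2$. Hence
\[
\mathcal L=\tfrac12\big[\tfrac98x_AP_A+\tfrac98x_BP_B+x_D(1-g_D)\big]
\ge\tfrac38\min(x_A,x_B)+\tfrac14x_D\ge\tfrac12\min(\ell_A,\ell_B).\quad\Box
\]

Next we expand at large separation. We drop the index on $\xi$ and $R$, and put
\[
\delta_A=\alpha_A=0,\qquad \delta_B=\delta,\qquad \alpha_B=\alpha=\frac{\delta^2}{18\sigma}.
\]
Each vector between the two mesons has the form ${\bf R}+{\bf e}$ with $|{\bf e}|\le2|\xi|$, and
\begin{equation}
0\le|{\bf R}+{\bf e}|-R-\hat{\bf R}\cdot{\bf e}\le e^2/2R .
\label{tay}
\end{equation}
The terms $R$ and $\hat{\bf R}\cdot{\bf e}$ cancel in $\ell_{\bar X}-\ell_D$. Consider the region
$\mathcal O_X=\{|\xi|\le\varepsilon R,\ R\ge R_0\}$, with $\varepsilon$ small and $R_0\ge1$. There
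\begin{equation}
F_X=\delta_X+O\Big(\frac{1+\xi^2}{R}\Big),\qquad
\tfrac78V_{\bar X}+\tfrac14V_D=\tfrac94\sigma R+O(1+|\xi|),
\label{multi}
\end{equation}
with constants independent of $\varepsilon$ and $R_0$. No constant survives in $F_A$, because all
four pairs in it are heavy--light. Eliminating the octet component suggests the potential
$-(\delta^2/8)/(\frac94\sigma R)=-\alpha/R$ in the open-flavor channel. The next lemma makes this
precise.

Let $\mathcal N[h;x]$ be the dimension of the spectral subspace of $h$ below $x$. The radial
operators below act on the partial waves of $\Pi_X\mathcal S$, with a Dirichlet condition at
$R_0$ in (\ref{up}) and at $R_1$ in (\ref{low}).

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\sigma>0$ and $\eta>0$. There are $c,R_0,R_1$,
uniform for bounded $\delta$, such that for all $E\le E_{\rm th}$}
\begin{align}
\mathcal N[H;E]&\le c+\sum_{X=A,B}\mathcal N\Big[t_X-\frac{\alpha_X}{R}-\frac{c|\delta_X|}{R^2}
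-\frac{c}{R^3};\,E-E_X\Big],\label{up}\\
\mathcal N[H;E]&\ge\mathcal N\Big[(1+\eta)t_B-\frac{\alpha}{R}+\frac{c}{R^2};\,
(1+\eta)(E-E_B)\Big].\label{low}
\end{align}

\noindent\emph{Proof of (\ref{up}).} Take a smooth function $0\le j\le1$ equal to 1 on
$[0,\frac12]$ and to 0 on $[1,\infty)$. Define
\[
\vartheta_X=\tfrac\pi2\,j(|\xi_X|/\varepsilon R_X)\,[1-j(R_X/2R_0)],\qquad
J_X=\sin\vartheta_X,\qquad J_0=\cos(\vartheta_A+\vartheta_B).
\]
For small $\varepsilon$ the regions $\mathcal O_A$ and $\mathcal O_B$ are disjoint, so
$J_0^2+J_A^2+J_B^2=1$. These functions preserve $\mathcal S$. The localization
formula~\cite{Cyc87} reads
\[
\langle\Psi|H|\Psi\rangle=\sum_{Y=0,A,B}\langle J_Y\Psi|H-w|J_Y\Psi\rangle,
\qquad w=\sum_{Y,i}\frac{|\nabla_iJ_Y|^2}{2m_i}.
\]
In $\mathcal O_X$ the error $w$ is at most $c_\varepsilon/R^2$, and it vanishes unless
$|\xi|\ge\varepsilon R/2$ or $R\le2R_0$. Thus $w\le c_\varepsilon(\xi^2/R^4+R_0/R^3)$ there.

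On the support of $J_0$, both $\ell_A$ and $\ell_B$ grow linearly with the hyperradius. The $1/r$
singularities are controlled by $T/2$, so Lemma 1 gives
$H-w\ge T/2+\frac\sigma2\min(\ell_A,\ell_B)-c$. This piece is therefore bounded below by an
operator with discrete spectrum, and it contributes at most a constant to the count.

Now write $J_X\Psi=u|X\rangle+o|X_8\rangle$. By (\ref{multi}), the octet entry of $H-E-w$ is at
least $\omega=\frac94\sigma R-c(1+|\xi|)$. For small $\varepsilon$ and large $R_0$ we have
$\omega\ge\sigma R$ on $\mathcal O_X$. Minimizing pointwise over $o$ adds $-F_X^2/8\omega$ to the
singlet entry. Using (\ref{multi}) again,
\[
\langle J_X\Psi|H-E-w|J_X\Psi\rangle\ge
\langle u|k_X-E+t_X-\alpha_X/R-\mathcal R|u\rangle ,
\]
where $\mathcal R=0$ outside $\mathcal O_X$, and inside it
\[
\mathcal R=c|\delta_X|\frac{1+\xi^2}{R^2}+c\frac{(1+\xi^2)^2}{R^3}
+c_\varepsilon\Big(\frac{\xi^2}{R^4}+\frac{R_0}{R^3}\Big)
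\le\Big(c\varepsilon+\frac{c_\varepsilon}{R_0}\Big)(1+|\xi|).
\]
Put $u_0=\Pi_Xu$ and $u_1=u-u_0$. Both vanish for $R<R_0$, and
\[
\langle u|\mathcal R|u\rangle\le2\langle u_0|\mathcal R|u_0\rangle+2\langle u_1|\mathcal R|u_1\rangle .
\]
On $(1-\Pi_X)\mathcal S$, the gap above $E_X$ and the linear potential give
$k_X-E_X\ge(1+|\xi|)/c$. This dominates $\alpha_X/R+2\mathcal R$ if we choose first $\varepsilon$
small and then $R_0$ large, so the $u_1$ terms are nonnegative. On $u_0$ all moments of $\xi$ are
finite, so $2\Pi_X\mathcal R\Pi_X\le c|\delta_X|/R^2+c/R^3$. The min--max principle gives
(\ref{up}).

\smallskip\noindent\emph{Proof of (\ref{low}).} Take $u\in\Pi_B\mathcal S$ supported in $R>R_1$,
and put
\begin{equation}
\Psi=\chi u\,\big(|B\rangle+\theta|B_8\rangle\big),\qquad
\chi=j(|\xi|/\varepsilon R),\qquad \theta=-\frac{\sqrt2\,\delta}{9\sigma R}.
\label{trial}
\end{equation}
The meson wave functions decay exponentially, so the errors caused by $\chi$ fall faster than any
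power of $R$. For large $R_1$ the relative kinetic energy of $\Psi$ is at most
$\langle u|(1+\eta)t_B+cR^{-4}|u\rangle$, and $\|\Psi\|^2\le(1+\eta)\|u\|^2$.

We average the remaining terms of $H-E_B$ over $\xi$. The singlet entry gives $O(R^{-3})$, from
$W$. By (\ref{multi}), the other entries give
\[
\frac{2\theta\delta}{\sqrt8}+\frac94\sigma R\,\theta^2+O(R^{-2})=-\frac\alpha R+O(R^{-2}).
\]
The min--max principle gives (\ref{low}). $\Box$

\medskip
We shall use three standard facts about a radial operator with reduced mass $\bar\mu$ on
$R>R_0$~\cite{Ree78}.
\begin{itemize}
\item A potential $O(R^{-3})$ has finitely many bound states.
\item An $S$-wave potential $-\gamma/R^2+O(R^{-3})$ has infinitely many if $2\bar\mu\gamma>\frac14$,
and finitely many if $2\bar\mu\gamma<\frac14$.
\item A potential $-\alpha/R+O(R^{-2})$ has $\alpha\sqrt{\bar\mu/2\epsilon}\,(1+o(1))$ levels below
$-\epsilon$ as $\epsilon\to0$. This follows by comparison with hydrogen atoms of charge
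$\alpha\pm\eta$ outside a large radius, and is uniform for bounded coefficients.
\end{itemize}

\section{RESULTS AND DISCUSSION}

Our main result describes the scan in $\Delta$ for every channel at once.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\sigma>0$, with arbitrary masses and short-range
forces. The spectrum below $E_{\rm th}$ is discrete. Let $N$ be the number of bound states in a
channel.}

\emph{(a) $N$ is infinite if and only if $\Delta\le0$ and $\delta\ne0$. The ordered levels then obey}
\begin{equation}
E_B-E_i\sim\frac{M+m}{4}\Big(\frac{\nu\delta^2}{18\sigma}\Big)^2\frac1{i^2}\qquad(i\to\infty).
\label{ryd}
\end{equation}

\emph{(b) Let $\Delta_*>0$ and vary $\Delta$ through $\delta$. There is a critical gap
$0<\Delta_0<\infty$ such that $N\ge1$ if and only if $\Delta<\Delta_0$. For $\Delta>0$, $N$ is a
nonincreasing function of $\Delta$, and}
\begin{equation}
N\sim\frac{\nu\Delta_*^2}{36\sigma}\sqrt{\frac{M+m}{\Delta}}\qquad(\Delta\to0^+).
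\label{count}
\end{equation}

\noindent\emph{Proof.} In (\ref{up}) the $A$ term is always bounded. The $B$ term is finite if
$E<E_B$ or $\delta=0$. This proves discreteness, and also finiteness when $\Delta>0$ or $\delta=0$.

Let $\delta\ne0$ and $E=E_B-\epsilon\le E_{\rm th}$. Equations (\ref{up}) and (\ref{low}), with
$\eta\to0$, give
\[
\mathcal N[H;E]\sim\tfrac12\nu\alpha\sqrt{(M+m)/\epsilon}\qquad(\epsilon\to0).
\]
For $\Delta\le0$ this is (\ref{ryd}). Taking $\epsilon=\Delta\to0^+$, so that $\delta\to\Delta_*$,
gives (\ref{count}).

Let a star denote $\delta=0$. Then
\[
H-E_A=H_*-E_{A*}+\Lambda P_A,\qquad \Lambda=\tfrac98(\Delta-\Delta_*).
\]
This operator increases with $\Delta$. Hence $N$ is nonincreasing for $\Delta>0$. The condition
$H\not\ge E_A$ is open in $\Delta$, so it holds on a half-line $\Delta<\Delta_0$, and (\ref{count})
shows that $\Delta_0>0$. For $\Delta\le0$ we have $\delta\ge\Delta_*>0$, and (a) applies.

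It remains to show that $H\ge E_A$ for large $\Lambda$. Write
$\Psi=u|A\rangle+o|A_8\rangle$, $u_0=\Pi_Au$ and $u_1=u-u_0$. Split $F_A/\sqrt8=f+f'$ with
$f=\sigma(\ell_B-\ell_D)/\sqrt8$. The remainder $f'$ is bounded by $c\sum1/r_{ij}$, summed over
pairs in different mesons. By (\ref{tay}), $|f|\le c\xi^2/R$ everywhere. Hardy's inequality in
$\bf R$ at fixed $\xi$, together with the finite moments of the meson wave functions, gives
\[
\|f'u\|^2+\|fu_0\|^2\le c\,\langle u|t_A|u\rangle .
\]
These two couplings to $o$ are therefore absorbed by $\langle u|t_A|u\rangle+c\|o\|^2$. The
nonconfining part of the octet entry of $H_*$ is bounded below. With $\Lambda'=\Lambda-c>0$ we get
\[
\langle\Psi|H-E_A|\Psi\rangle\ge\langle u_1|k_A-E_A|u_1\rangle+2\,{\rm Re}\langle u_1|f|o\rangle
+\langle o|\sigma\mathcal L_{88}+\Lambda'|o\rangle ,
\]
where $\mathcal L_{88}=\langle A_8|\mathcal L|A_8\rangle$.

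Put $s=\sigma\ell_A$. Positivity of $\mathcal L$ gives $f^2\le s\,\sigma\mathcal L_{88}$, and the
triangle inequality gives $f^2\le s^2/8$. Minimizing over $o$ thus subtracts at most
\[
\frac{f^2}{\sigma\mathcal L_{88}+\Lambda'}\le\frac{f^2}{f^2/s+\Lambda'}\le\frac{s^2}{s+8\Lambda'} .
\]
So $\langle\Psi|H-E_A|\Psi\rangle\ge\langle u_1|k(\Lambda')-E_A|u_1\rangle$, where $k(\Lambda')$ is
$k_A$ with its confining potential $s$ replaced by $(1/s+1/8\Lambda')^{-1}$. This potential
increases to $s$ as $\Lambda'\to\infty$. The operator $k_A-E_A$ does not depend on $\delta$.

At fixed $\bf R$, $u_1$ lies in the closed span $\mathcal E$ of the eigenfunctions of $k_A$ with
eigenvalues above $E_A$. Suppose there were unit vectors $\varphi_l\in\mathcal E$ with
$\langle\varphi_l|k(\Lambda'_l)-E_A|\varphi_l\rangle<0$ and $\Lambda'_l\to\infty$. They would have
bounded kinetic energy and could not escape to infinity. A subsequence would then converge in norm
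to a unit vector $\varphi\in\mathcal E$. Lower semicontinuity at each fixed $\Lambda'$, followed by
monotone convergence, would give $\langle\varphi|k_A-E_A|\varphi\rangle\le0$. This contradicts the
gap above $E_A$. Hence $H\ge E_A$ for large $\Lambda$, and $\Delta_0<\infty$. $\Box$

\medskip
Theorem 1 proves, for this family, the necessity of vicinity inferred in Ref.~\cite{Val16}. It
also shows that no further attraction is needed. Isovector channels bind as well as isoscalar
ones, even if $W$ is strongly repulsive. The short-range forces affect the value of $\Delta_0$,
but they cannot make it vanish.

To see the scale, take $\Delta_*=456$ MeV as in Ref.~\cite{Val16}, $\sigma=0.18$ GeV$^2$ and
$M+m=5.4$ GeV. At degeneracy $\alpha=0.064$, and the coefficient of $\nu^2/i^2$ in (\ref{ryd}) is
5.6 MeV. This indicates the size of the effect and is not a bound on the lowest level.

In Ref.~\cite{Val16} confinement is screened, and the gap is closed by raising $\kappa_{Qn}$. The
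monopole is then $F_B\simeq-\beta/R$, and the induced attraction falls as $R^{-2}$. Let
$\sigma=\delta=0$, with all $U_{ij}=0$. Suppose that $\Pi_B\mathcal S$ is a single $S$ wave, with
normalized internal state $\Phi$. Define
\[
k_A^8=T_A+W-\tfrac18V_A,\qquad k_B^8=T_B-\tfrac18V_B,\qquad
\Omega=\langle\Phi|k_B^8-E_B|\Phi\rangle=-\tfrac98\langle\Phi|V_B|\Phi\rangle>0 .
\]

\noindent\textbf{Theorem 2.} \emph{In this setting let $\Delta\le0$.}

\emph{(a) If $(M+m)\beta^2>2\Omega$, then $\mathcal N[H;E_B]=\infty$.}

\emph{(b) Suppose that all breakups into colored clusters lie strictly above $E_B$. That is, this
holds for the spectra of $k_A^8$ and $k_B^8$, and of $H$ with the intercluster forces removed in
the splittings $3+1$ and $(12)(34)$. Put $G=(k_B^8-E_B)^{-1}$ and
$\Gamma=\langle\Phi|G|\Phi\rangle\ge1/\Omega$. Then the spectrum below $E_B$ is discrete. There are
infinitely many bound states if $(M+m)\beta^2\Gamma>2$, and finitely many if
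$(M+m)\beta^2\Gamma<2$.}

\smallskip\noindent\emph{Proof.} In $\mathcal O_X$ the octet entry of (\ref{mat}) is now
$t_X+k_X^8+O(1/R)$. Both $F_A$ and $F_B+\beta/R$ are $O((1+|\xi|)/R^2)$. Replace (\ref{trial}) by
\[
\Psi=\chi\,\psi(R)\Big(\Phi|B\rangle+\frac{\beta}{\sqrt8R}\,\Phi'|B_8\rangle\Big).
\]
The calculation that gave (\ref{low}) bounds $H-E_B$ by the radial operator
\[
(1+\eta)t_B-\frac{\beta^2}{8R^2}
\Big[2\,{\rm Re}\langle\Phi|\Phi'\rangle-\langle\Phi'|k_B^8-E_B|\Phi'\rangle\Big]+O(R^{-3}).
\]
For $\Phi'=\Phi/\Omega$ the bracket is $1/\Omega$. Since $2\bar\mu=M+m$, this proves (a). In case
(b), let $\Phi'$ run through smooth compactly supported approximations of $G\Phi$ with the same
symmetry. The bracket then tends to $\Gamma$, which proves the infinite alternative.

For the remaining claims use the partition $J_0,J_A,J_B$. Outside a large ball, the support of
$J_0$ is covered by five cones, one for each splitting $3+1$ or $(12)(34)$, in which the
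intercluster distances grow with the hyperradius. A second localization shows that $H-w>E_B$
there. So this piece contributes a finite number.

In $\mathcal O_B$, the gap of $k_B^8$ above $E_B$ absorbs the $O(1/R)$ term and $w$. It also
absorbs the coupling through $F_B+\beta/R$, at the cost of a term $c(1+\xi^2)/R^4$ in the singlet
entry. Minimizing over $o$ at fixed $\bf R$ then adds $-(1+\eta)\beta^2G/8R^2$ to that entry, with
$\eta$ arbitrarily small for large $R_0$. Moreover,
\[
\langle u|G|u\rangle\le(1+\eta)\Gamma\|u_0\|^2+c_\eta\|u_1\|^2 .
\]
All errors are uniformly small on $\mathcal O_B$, so the gap of $k_B$ makes the $u_1$ terms
nonnegative. What remains on $u_0$ is $t_B-(1+\eta)^2\beta^2\Gamma/8R^2-c/R^3$. In $\mathcal O_A$
the same steps leave $t_A-c/R^3$. These operators have finitely many levels below any negative
energy, and finitely many negative levels if $(M+m)\beta^2\Gamma<2$. $\Box$

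\medskip
As an example, take pure Coulomb forces with $\kappa_{QQ}=\kappa_{nn}=\kappa_0$, and raise
$\kappa_{Qn}=\kappa$. The thresholds cross at $\kappa=\rho\kappa_0$, where
$\rho=(M+m)/(2\sqrt{Mm})$. Here $\beta=2(\kappa_0-\kappa)$ and $\Omega=\frac94\mu\kappa^2$.
Condition (a) holds at and beyond the crossing as soon as $16(\rho-1)^2>\frac92$. This is satisfied
for $M/m\ge7.3$, and so for the bottom quark.

We have not determined on which side of the criterion the parameters of Ref.~\cite{Val16} lie.
Their isovector result is therefore not contradicted. Theorem 2 does show that the scarcity of
states is a condition on the parameters, and is not guaranteed by the mechanism.

Long-range color forces are a known defect of additive models and are not expected in
QCD~\cite{Gre81}. It is thus important that sufficiency also has a short-range origin. Let the
heavy--light potential be $v=\sigma r-\kappa/r$, with $\sigma,\kappa\ge0$ not both zero. Let $\phi$
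be its ground state and $\tau=\langle p^2\rangle/2\mu$ its kinetic energy. Let $v_{13}$, $v_{24}$
and $W$ be \emph{any} central potentials for which the energies below are defined. They may depend
on the spin and isospin of the pair. We fix these quantum numbers and take the $S$-wave channel of
the ground-state mesons. Consider
\begin{equation}
\Psi=\phi(r_{14})\,\phi(r_{23})\,\psi(r_{13})\,|A_8\rangle ,
\label{oct}
\end{equation}
where $\psi$ is a normalized Gaussian with $\langle r_{13}^2\rangle=b$ and
$b^{-2}=\frac{128}{243}M\mu\tau^2$. This is the quark-model counterpart of the adjoint meson of
Refs.~\cite{Bra24,Ber24}. Put $\bar W=\langle\Psi|W|\Psi\rangle$.

\medskip\noindent\textbf{Theorem 3.} \emph{The lowest four-quark energy lies below both thresholds
if}
\begin{equation}
\max(\Delta,\Delta/9)+\bar W<\tau\left[\frac19-\sqrt{\frac{32\,m}{3(M+m)}}\right].
\label{win}
\end{equation}

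\noindent\emph{Proof.} The octet entry of (\ref{mat}) for $X=A$ equals
\[
\tfrac98(T+W+V_B)-\tfrac18(k_A+t_A)+\tfrac14(V_D-V_B).
\]
The unknown potentials $v_{13}$ and $v_{24}$ appear only in $k_A$, with a negative coefficient. We
may therefore use $k_A\ge E_A$. Take ${\bf r}_{14},{\bf r}_{32},{\bf r}_{13}$ as coordinates. The
functions in (\ref{oct}) are real, so cross terms between their momenta vanish. This gives
\[
\langle T+V_B\rangle=E_B+\frac{9}{4Mb},\qquad
\langle t_A\rangle=\frac{\langle({\bf p}_{14}+{\bf p}_{32})^2\rangle}{4\mu}=\tau .
\]
Also $\langle V_D-V_B\rangle=2\langle K(r_{13})-K(0)\rangle$, where $K=\phi^2*v$.

For $\nabla^2v\ge0$, the function $y=-\phi'/\phi$ is nondecreasing~\cite{Bau84}. Since
$y(0)=\mu\kappa\ge0$, $\phi$ decreases. So does $\nabla^2v=2\sigma/r+4\pi\kappa\delta^3({\bf r})$.
Hence $\nabla^2K=\phi^2*\nabla^2v$ is largest at the origin, and
$K(r)-K(0)\le r^2\langle\nabla^2v\rangle_\phi/6$.

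We claim that $\langle\nabla^2v\rangle_\phi\le16\mu\tau^2$. In this paragraph averages are taken
in $\phi$. Integration by parts gives $\langle y\rangle=\langle r^{-1}\rangle$ and
$2\langle y/r\rangle=\langle r^{-2}\rangle$. Therefore
$\langle r^{-1}\rangle^2\le\langle y^2\rangle=2\mu\tau$. Since $y$ increases and $1/r$ decreases,
Chebyshev's inequality gives $\langle r^{-2}\rangle\le2\langle r^{-1}\rangle^2$. Put
$x_1=\kappa\langle r^{-1}\rangle$ and $x_2=\sigma\langle r\rangle$. The virial theorem gives
$x_1+x_2=2\tau$, and Jensen's inequality gives $\sigma\le x_2\langle r^{-1}\rangle$. With the
standard identity $4\pi\phi(0)^2=2\mu\langle v'\rangle$,
\begin{align*}
\langle\nabla^2v\rangle&=2\sigma\langle r^{-1}\rangle+2\mu\kappa\sigma+2\mu\kappa^2\langle r^{-2}\rangle\\
&\le2\mu\big[x_2(x_1+x_2)+x_1x_2+2x_1^2\big]=2\mu\big[4\tau^2+x_1^2\big]\le16\mu\tau^2 .
\end{align*}

Collecting the terms,
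\[
\langle\Psi|H|\Psi\rangle\le E_B+\frac{\Delta-\tau}{8}
+\frac98\Big[\bar W+\frac{9}{4Mb}+\frac{32}{27}\mu\tau^2b\Big].
\]
For our $b$ the last two terms in the bracket add up to $\tau\sqrt{32\mu/3M}$. Requiring the
right-hand side to lie below both $E_B$ and $E_A=E_B-\Delta$ gives (\ref{win}). $\Box$

\medskip
For $M\to\infty$ and $\Delta\ge0$ the condition is $\Delta+\bar W<\tau/9$. It contains the three
ingredients of Ref.~\cite{Val16}: the gap, the direct interaction in the upper channel, and the
coupling, whose effect is at least one ninth of the light-quark kinetic energy. It does not matter
how the gap was closed. For a static quark with $m=313$ MeV, $\sigma=0.18$ GeV$^2$ and $\kappa=0$,
one has $\tau/9=32$ MeV. The finite-mass term is conservative, however. The right-hand side of
(\ref{win}) is positive only for $M/m>863$, so this bound alone does not decide the degenerate
bottom system.

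We turn finally to five quarks, with the same pair forces and $\sigma>0$. Let $h_i=1$ for a heavy
constituent and $h_i=0$ for a light one. Then
\[
U_{ij}=U_{nn}+(U_{Qn}-U_{nn})(h_i+h_j)+\delta\,h_ih_j .
\]
On any color singlet $\sum_{j\ne i}g_{ij}=1$, so the first two terms only shift $H$. In the system
$nnnQ\bar n$ of Ref.~\cite{Val16} the last term is absent, and the constants have no dynamical
effect. In $nnnQ\bar Q$ they leave the operator $\delta g_{Q\bar Q}$.

\medskip\noindent\textbf{Theorem 4.} \emph{If $\delta\ne0$, then $\mathcal N[H;E]=\infty$ at every
$(nnQ)(n\bar Q)$ threshold $E$, in every channel coupled to it. In particular, the five-quark
energy lies below that threshold when it is the lowest one.}

\smallskip\noindent\emph{Proof.} Let $u$ be a baryon--meson product state, including color. In a
singlet hadron the color matrices of a quark satisfy $\langle\lambda^a\rangle=0$ and
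$\langle\lambda^a\lambda^b\rangle=\frac23\delta^{ab}$. Hence $\sqrt8\,g_{Q\bar Q}u$ is an
octet--octet state with the same norm as $u$. On it, the color factors between the two hadrons add
up to $\frac94$.

The total color charge of each hadron annihilates $u$. The terms $R$ and
$\hat{\bf R}\cdot{\bf e}$ of (\ref{tay}) therefore drop out of the transition element, which is
$\delta/\sqrt8+O((1+\xi^2)/R)$. Both estimates (\ref{multi}) thus hold. The trial function
$\chi(1+\sqrt8\,\theta g_{Q\bar Q})u$ again gives the radial operator in (\ref{low}), with the
baryon--meson reduced mass.

This function is antisymmetric in the light quarks of the baryon. Permutations that move a light
quark between the hadrons produce disjoint supports, because of $\chi$. Full antisymmetrization
therefore leaves the energy unchanged. $\Box$

\section{CONCLUSIONS}

We have turned the two-threshold mechanism of Refs.~\cite{Vij14,Val16} into theorems for the full
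color-additive quark model. With linear confinement and a gap tuned by the constants of the
potential, vicinity is necessary and sufficient in every normally ordered channel, for all masses.
The number of states grows without bound as the gap closes. With screened confinement, the number
$(M+m)\beta^2\Gamma$ decides whether there are infinitely many. Independently of these long-range
effects, a very heavy quark binds whenever $\max(\Delta,\Delta/9)+\bar W<\tau/9$.

These results also give a test for quark-model calculations. If a fit with linear confinement has
$\delta\ne0$ and the open-flavor threshold lowest, bound states exist whatever the short-range
dynamics. Finding one there is then no evidence for a physical $XYZ$ meson.

We have not computed $\Delta_0$ or treated resonances. Nor have we decided whether degenerate
thresholds bind charm or bottom quarks when $\delta=\beta=0$.

\end{document}
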